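\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\Af}{\mathscr{A}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\Jf}{\mathscr{J}}
\newcommand{\Sf}{\mathscr{S}}
\newcommand{\Zf}{\mathscr{Z}}
\newcommand{\Sol}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\rce}{{\rm rce}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\dyn}{{\rm dyn}}
\newcommand{\lc}{{\rm l.c.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
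\DeclareMathOperator{\CCR}{CCR}

\begin{document}

\begin{center}
{\Large\bf Dynamical locality of the free scalar field\\[4pt]
by Kerr--Schild perturbations}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We give a short proof of the theorem of Fewster and Verch on dynamical
locality of the minimally coupled scalar field. In every dimension $n\ge2$,
the massive field is dynamically local, the massless field is not, and the
massless current is dynamically local on connected spacetimes. This holds for
the classical theory, the algebra of smeared fields and the Weyl algebra. The
proof rests on one exact formula: acting on a given solution, a suitable
Kerr--Schild perturbation of the metric has the same effect as an external
source. Neither the stress-energy tensor nor any regularity of the relative
Cauchy evolution is needed. One clause of the original theorem, that the
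current remains dynamically local for $n\ge3$ when disconnected spacetimes are
admitted, is false. We replace it by a characterization of the regions on
which the kinematic and dynamical nets of the current agree.}

\section{Introduction}

A locally covariant theory in the sense of Brunetti, Fredenhagen and
Verch~\cite{BFV} offers two ways of attaching observables to a region. One may
apply the theory to the region itself, or one may collect the observables that
ignore changes of the metric at spacelike separation. Fewster and
Verch~\cite{FVa} called a theory {\em dynamically local} if the two
prescriptions agree. In~\cite{FV} they examined the minimally coupled
Klein--Gordon field and the massless current, classically and in both standard
quantizations. Subsequent work treated nonminimal coupling and Wick
polynomials~\cite{Fer}, the Maxwell field~\cite{FL} and fields with external
sources~\cite{FS}.

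The essential task is to find the fixed points of the relative Cauchy
evolution. In~\cite{FV} this evolution is proved to be differentiable in the
metric by means of energy estimates, and its derivative is identified with the
stress-energy tensor. Positivity of the energy density then determines the
classical fixed points. The algebra of smeared fields requires a further
argument based on extended locality, and the Weyl algebra another based on
continuity. To our knowledge, the later treatments of metric perturbations
also proceed by differentiation.

Here we choose the perturbed solution first, and then solve for the metric.
For perturbations of the form $h_{ab}=-\lambda k_ak_b$ with $k$ null, the
Klein--Gordon operator depends affinely on $\lambda$, so solving for the
metric amounts to a division (Lemma~\ref{lem:KS}). It follows that a solution
which is not locally constant in an open set is moved in infinitely many
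independent directions by perturbations supported there
(Proposition~\ref{prop:key}). This single fact determines the fixed points in
the classical theory and in both quantizations.

The outcome, Corollary~\ref{cor:main}, contains all the assertions
of~\cite[Thms~3.4, 3.6, 4.3 and Cors~5.4, 6.3]{FV} with one exception. It is
stated there that the massless current is dynamically local for $n\ge3$ even
if disconnected spacetimes are allowed. {\em This clause is false}, and
Theorem~\ref{thm:current} gives a counterexample and the correct statement.
The abstract quantization criteria~\cite[Thms~5.3, 6.2]{FV} are not reproved;
their role is taken over by Proposition~\ref{prop:quant}.

Several ingredients are borrowed. The algebraic properties of Kerr--Schild
metrics are classical~\cite{KS,HV}. The closest precedent for our method is
the work of Fewster and Schenkel~\cite{FS}, where an external source belongs
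to the background and can be varied directly; we imitate a source using the
metric alone. Lemma~\ref{lem:local} is a version of an argument of
Dimock~\cite[Lem.~A.3]{Dim}. The importance of finite-dimensional invariant
subspaces, and the use of support subspaces and square-summable Weyl
coefficients, come from~\cite{FV}, although no result of that paper is
assumed. The counterexample is an instance of the bilocal charge--anticharge
observables that are known to spoil duality for pairs of regions; see,
e.g.,~\cite{CHMP}.

Sect.~\ref{sect:defs} fixes the terminology. The classical field and current
are treated in Sects.~\ref{sect:KG} and~\ref{sect:current}, and their
quantizations in Sect.~\ref{sect:quant}.

\section{Local covariance and dynamical locality}\label{sect:defs}

\paragraph{Spacetimes}
Fix $n\ge2$. The objects of $\Loc$ are the oriented, time-oriented, globally
hyperbolic $n$-dimensional spacetimes $\Mb$ with finitely many components and
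metric $g$ of signature $+-\cdots-$. Morphisms are isometric embeddings that
preserve both orientations and have causally convex image. The connected
objects form the full subcategory $\Loc_0$. Let $\OO(\Mb)$ consist of the
nonempty open causally convex subsets with finitely many components; distinct
components of such a set are causally disjoint. We write
$J(K)=J^+(K)\cup J^-(K)$ and $K^\perp=\Mb\setminus J(K)$.

A {\em Cauchy ball} $B$ is an open coordinate ball, whose closure lies in the
chart, in a Cauchy surface. As in~\cite{FL}, this surface is taken to be
smooth and spacelike. For $O\in\OO(\Mb)$, let $\KK_b(\Mb;O)$ consist of the
finite unions of causally disjoint sets $\overline B\subset O$, where each $B$
is a Cauchy ball with relatively compact Cauchy development $D(B)$. We use the
following standard facts~\cite{ON,BS,BGP}.
\begin{itemize}
\item[(G1)] One may write $\Mb=\RR\times\Sigma$, where the first coordinate is
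a time function, the slices are smooth spacelike Cauchy surfaces, and the
lines $\RR\times\{x\}$ are timelike. Any smooth spacelike Cauchy surface is
acausal, and the projection $\pi:\Mb\to\Sigma$ maps it diffeomorphically onto
$\Sigma$.
\item[(G2)] If $K$ is compact, then $J^\pm(K)$ are closed, while
$J^+(K)\cap J^-(K)$ and the intersection of $J(K)$ with any Cauchy surface are
compact.
\item[(G3)] For Cauchy balls $B$ with $\overline B\in\KK_b(\Mb;O)$, the sets
$D(B)$ are open and cover $O$, and $J(D(B))=J(B)$.
\end{itemize}

\paragraph{Relative Cauchy evolution}
A theory is a functor $\Af$ from $\Loc$ or $\Loc_0$ to a category of
(pre)symplectic spaces, unital $*$-algebras or unital $C^*$-algebras, with
injective morphisms. It has the {\em time-slice property} if $\Af(\psi)$ is
invertible whenever the image of $\psi$ contains a Cauchy surface.

For open $U\subset\Mb$, let $H(\Mb;U)$ be the set of smooth symmetric tensor
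fields $h$, compactly supported in $U$, for which $g+h$ defines a globally
hyperbolic spacetime $\Mb[h]$. The regions
$\Mb^\pm=\Mb\setminus J^\mp(\supp h)$ contain Cauchy surfaces of both $\Mb$
and $\Mb[h]$. For a theory with the time-slice property, the inclusions
therefore induce isomorphisms
\[
\Af(\Mb)\to\Af(\Mb^+)\to\Af(\Mb[h])\to\Af(\Mb^-)\to\Af(\Mb),
\]
whose composite is the {\em relative Cauchy evolution} $\rce_\Mb[h]$.

\paragraph{The two nets}
Let $\Af^\kin(\Mb;O)$ be the image of $\Af(\Mb|_O)$ in $\Af(\Mb)$. For compact
$K$, let $\Af^\bullet(\Mb;K)$ consist of the elements fixed by $\rce_\Mb[h]$
for all $h\in H(\Mb;K^\perp)$. Finally, let $\Af^\dyn(\Mb;O)$ be the subspace,
$*$-subalgebra or $C^*$-subalgebra generated by the $\Af^\bullet(\Mb;K)$ with
$K\in\KK_b(\Mb;O)$.

\begin{Def}
A theory with the time-slice property is {\em dynamically local on $\Loc$} if
$\Af^\kin(\Mb;O)=\Af^\dyn(\Mb;O)$ for all $\Mb$ and all $O\in\OO(\Mb)$. It is
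{\em dynamically local on $\Loc_0$} if this holds whenever $\Mb$ and $O$ are
connected.
\end{Def}

\section{Classical theory: the Klein--Gordon field}\label{sect:KG}

\paragraph{The model}
Until Sect.~\ref{sect:quant} all functions are real. Fix $m\ge0$, let
$P_\Mb=\Box_\Mb+m^2$, and let $\Sol(\Mb)$ be the space of smooth solutions to
$P_\Mb\phi=0$ with compactly supported Cauchy data. Its symplectic form is
\[
\sigma(\phi,\chi)=\int_\Sigma(\phi\nabla_\nu\chi-\chi\nabla_\nu\phi)\,d\Sigma ,
\]
where $\nu$ is the future unit normal of a smooth spacelike Cauchy surface.

We recall the standard theory~\cite{Dim,BGP,BFV}. Smooth compactly supported
Cauchy data may be prescribed freely and determine the solution. For
$f\in C_0^\infty(\Mb)$, there is a unique solution $E^\pm f$ of $P_\Mb u=f$
that is supported in $J^\pm$ of a compact set, and its support lies in
$J^\pm(\supp f)$. With $E=E^--E^+$, one has $\Sol(\Mb)=EC_0^\infty(\Mb)$ and
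\begin{equation}\label{eq:green}
\sigma(Ef,\chi)=\int_\Mb f\chi
\end{equation}
for every smooth solution $\chi$, the integral being taken with the metric
volume element. A morphism $\psi:\Mb\to\Nb$ acts by
$\Sol(\psi)E_\Mb f=E_\Nb\psi_*f$, which pulls back to $E_\Mb f$. This makes
$\Sol$ a theory with the time-slice property, and
\[
\Sol^\kin(\Mb;O)=EC_0^\infty(O).
\]
Unwinding the definition of $\rce_\Mb[h]$ gives the following rule:
{\em if $\phi,\phi'\in\Sol(\Mb)$, and a solution of $P_{\Mb[h]}u=0$ agrees
with $\phi$ on $\Mb^+$ and with $\phi'$ on $\Mb^-$, then
$\rce_\Mb[h]\phi=\phi'$.}

\paragraph{Fixed points of the relative Cauchy evolution}
We write $k\phi$ for the derivative of $\phi$ along a vector field $k$.

\begin{Lem}\label{lem:KS}
Let $\phi\in\Sol(\Mb)$, and let $k$ be a smooth null vector field on an open
set $V$, with $k\phi>0$. Let $0\le b\in C_0^\infty(V)$. For every sufficiently
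small $s>0$ there exists $h\in H(\Mb;V)$ such that
\[
\rce_\Mb[h]\phi=\phi-sE\Div(bk).
\]
\end{Lem}
\begin{pf}
Put $u=\phi-sE^-\Div(bk)$. For small $s$ we have $ku>0$ on the compact set
$\supp b$. We may then define
\[
\lambda=\frac{sb}{ku}\ge0,\qquad h_{ab}=-\lambda k_ak_b,\qquad g'=g+h,
\]
where $\lambda$ and $h$ are extended by zero outside $\supp b$. As $k$ is
null,
\begin{equation}\label{eq:KS}
\det g'=\det g,\qquad (g')^{ab}=g^{ab}+\lambda k^ak^b .
\end{equation}
The first identity holds all along the segment from $g$ to $g'$, so $g'$ is
Lorentzian. Since $g'(v,v)\le g(v,v)$, every $g'$-timelike vector is
$g$-timelike. Thus $g'$ inherits the time-orientation and the Cauchy surfaces
of $g$, and $h\in H(\Mb;V)$. By~\eqref{eq:KS},
\[
P_{\Mb[h]}u=P_\Mb u+\Div\bigl(\lambda(ku)k\bigr)=-s\Div(bk)+s\Div(bk)=0 .
\]
Finally, $\supp h=\supp b$, so $E^\mp\Div(bk)$ vanishes on $\Mb^\pm$. Hence
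$u=\phi$ on $\Mb^+$ and $u=\phi-sE\Div(bk)$ on $\Mb^-$.
\end{pf}

\begin{Prop}\label{prop:key}
For $\phi\in\Sol(\Mb)$ and open $U\subset\Mb$, the following are equivalent:
\begin{itemize}
\item[(i)] $d\phi=0$ on $U$;
\item[(ii)] $\rce_\Mb[h]\phi=\phi$ for all $h\in H(\Mb;U)$;
\item[(iii)] the vectors $\rce_\Mb[h]\phi$, $h\in H(\Mb;U)$, span a
finite-dimensional space $Y$.
\end{itemize}
\end{Prop}
\begin{pf}
Under (i), both $\Box_\Mb\phi$ and $\Box_{\Mb[h]}\phi$ vanish on $U$, and they
agree elsewhere. So $P_{\Mb[h]}\phi=0$, which gives (ii). Trivially (ii)
implies (iii).

Assume (iii), and suppose that $d\phi\ne0$ at some $p\in U$. The null fields
$\pm e_0\pm e_i$ formed from a local orthonormal frame span the tangent space
at $p$. One of them, $k$, therefore has $k\phi>0$ on an open neighbourhood
$V\subset U$ of $p$. As $\phi\in Y$, Lemma~\ref{lem:KS} shows that
$E\Div(bk)\in Y$ whenever $0\le b\in C_0^\infty(V)$.

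Take a smooth spacelike Cauchy surface $\Sigma$ through $p$. The solutions
$\chi$ with $\chi|_\Sigma=0$ and
$\nabla_\nu\chi|_\Sigma\in C_0^\infty(\Sigma\cap V)$ form an
infinite-dimensional space, so some nonzero $\chi$ among them obeys
$\sigma(Y,\chi)=0$. By~\eqref{eq:green},
\[
\int_\Mb b\,k\chi=-\sigma(E\Div(bk),\chi)=0
\]
for all $b$ as above, and so $k\chi=0$ on $V$. But $k$ is transverse to
$\Sigma$, on which $\chi$ vanishes. Hence the Cauchy data of $\chi$ are zero,
a contradiction.
\end{pf}

In particular, for every compact $K$,
\begin{equation}\label{eq:Lbullet}
\Sol^\bullet(\Mb;K)=\{\phi\in\Sol(\Mb): d\phi=0\text{ on }K^\perp\}.
\end{equation}

\paragraph{Dynamical locality}
It remains to pass from supports of solutions to supports of sources.

\begin{Lem}\label{lem:local}
Let $K$ be a compact subset of $O\in\OO(\Mb)$. Any $\phi\in\Sol(\Mb)$ that
vanishes on $K^\perp$ belongs to $EC_0^\infty(O)$.
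\end{Lem}
\begin{pf}
Let $L\subset O$ be a compact neighbourhood of $K$. The open sets $I^\pm(L)$
cover $J(K)\supset\supp\phi$, so a partition of unity gives
$\phi=\phi_++\phi_-$ with $\supp\phi_\pm\subset J^\pm(L)$. Then
$f=P_\Mb\phi_-=-P_\Mb\phi_+$ is supported in $J^+(L)\cap J^-(L)$, which is
compact and lies in $O$ by causal convexity. By uniqueness, $\phi_-=E^-f$ and
$\phi_+=-E^+f$, so $\phi=Ef$.
\end{pf}

\begin{Thm}\label{thm:KG}
For $m>0$, the theory $\Sol$ is dynamically local on $\Loc$ and on $\Loc_0$.
For $m=0$, it is dynamically local on neither.
\end{Thm}
\begin{pf}
By (G3), any $f\in C_0^\infty(O)$ is a finite sum of test functions $f_i$
supported in sets $D(B_i)$ with $\overline{B_i}\in\KK_b(\Mb;O)$. Each $Ef_i$
is supported in $J(\overline{B_i})$, and so lies in
$\Sol^\bullet(\Mb;\overline{B_i})$ by~\eqref{eq:Lbullet}. Thus
$\Sol^\kin(\Mb;O)\subset\Sol^\dyn(\Mb;O)$.

If $m>0$, any $\phi\in\Sol^\bullet(\Mb;K)$ obeys
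$\phi=-m^{-2}\Box_\Mb\phi=0$ on $K^\perp$, and Lemma~\ref{lem:local} gives the
opposite inclusion.

If $m=0$, take the flat spacetime $\RR\times\mathbb{T}^{n-1}$ and $O=D(B)$,
where $B$ is a small ball in the time-zero slice. The constant solution $1$
lies in $\Sol^\dyn(\Mb;O)$ by~\eqref{eq:Lbullet}. It is not in
$\Sol^\kin(\Mb;O)$, whose elements vanish on that slice outside $B$.
\end{pf}

\section{Classical theory: the massless current}\label{sect:current}

\paragraph{The model}
Let $m=0$. The {\em charge} of $\phi\in\Sol(\Mb)$ in a component of $\Mb$ is
$-\int\nabla_\nu\phi\,d\Sigma$, taken over a Cauchy surface of that component.
By~\eqref{eq:green}, the charge of $Ef$ is the integral of $f$ over the
component. Let $\Zf(\Mb)\subset\Sol(\Mb)$ consist of the solutions with zero
charge in every component, and let $\Sol_\lc(\Mb)\subset\Zf(\Mb)$ be the
finite-dimensional subspace of locally constant solutions. The phase space of
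the current is
\[
\Jf(\Mb)=\Zf(\Mb)/\Sol_\lc(\Mb).
\]
This agrees with~\cite[Sect.~4]{FV}, where representatives may also be shifted
by arbitrary locally constant functions.

On a connected oriented manifold, a test function has zero integral precisely
when it is the divergence of a compactly supported vector field
$X$~\cite[\S5]{BT}. So $\Zf(\Mb)$ consists of the solutions $E\Div X$. The
identity $\sigma(E\Div X,\phi)=-\int_\Mb X\phi$ shows that $\sigma$ descends
to a weakly nondegenerate form on $\Jf(\Mb)$.

The maps $\Sol(\psi)$ respect $\Zf$, because $\psi_*$ commutes with $\Div$.
They also respect $\Sol_\lc$. Indeed, its elements are supported in components
with compact Cauchy surfaces, and the image of such a component under a
morphism contains a Cauchy surface of a component of the
target~\cite[Prop.~2.3]{FVa}. If the image of $\psi$ contains a Cauchy
surface, then $\Sol(\psi)^{-1}=\psi^*$ preserves charges and local constancy.
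Thus $\Jf$ is a theory with the time-slice property, whose relative Cauchy
evolution is induced by that of $\Sol$. The definition of $\Jf(\Mb|_O)$ gives
\begin{align}
\Jf^\kin(\Mb;O)&=\{[E\Div X]:X\text{ compactly supported in }O\}\notag\\
&=\{[Ef]:f\in C_0^\infty(O)\text{ has zero integral over each component of }O\}.
\label{eq:Jkin}
\end{align}

\paragraph{Dynamical locality}
As $\Sol_\lc(\Mb)$ is finite-dimensional, a set of solutions has
finite-dimensional span if its image in $\Jf(\Mb)$ does. So
Proposition~\ref{prop:key} remains true with classes $[\phi]$ in (ii) and
(iii), and
\begin{equation}\label{eq:Jbullet}
\Jf^\bullet(\Mb;K)=\{[\phi]\in\Jf(\Mb):d\phi=0\text{ on }K^\perp\}.
\end{equation}

\begin{Lem}\label{lem:const}
Let $\Mb$ be connected and $O\in\OO(\Mb)$; if $n=2$, assume that $O$ is also
connected. Suppose that $K\in\KK_b(\Mb;O)$, and that $\phi\in\Sol(\Mb)$ has
$d\phi=0$ on $K^\perp$. Then $\phi$ is constant on $L^\perp$ for some compact
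$L\subset O$.
\end{Lem}
\begin{pf}
For $n\ge3$ take $L=K$, which is acausal. For $n=2$ take
$L=J^+(C)\cap J^-(C)$, where $C$ is compact and connected with
$K\subset C\subset O$; then $L$ is connected. In either case $L$ is compact,
$K\subset L\subset O$, and $J^+(L)\cap J^-(L)=L$.

In the splitting (G1), each line $\RR\times\{x\}$ meets $L^\perp$ in an
interval, on which $\phi$ is constant. This interval is empty if $x\in\pi(L)$.
Otherwise it is nonempty, since $J^\pm(L)$ then meet the line in disjoint
closed proper subsets, which cannot cover it. As $L^\perp$ is open, it follows
that $\phi=c\circ\pi$ on $L^\perp$, with $c$ locally constant on
$\Sigma\setminus\pi(L)$.

For $n\ge3$, the set $\pi(L)$ is a finite disjoint union of closed coordinate
balls in a connected manifold of dimension at least two, so its complement is
connected. For $n=2$, it is a compact connected subset of a circle or a line.
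In the circle, its complement is connected or empty. In the line, its
complement is a pair of half-lines, and $c$ vanishes on both, because
$J(L)\cup\supp\phi$ meets $\{0\}\times\Sigma$ in a compact set. Hence $c$ is
constant in every case.
\end{pf}

\begin{Thm}\label{thm:current}
Let $n\ge2$, $\Mb\in\Loc$ and $O\in\OO(\Mb)$. Then
$\Jf^\kin(\Mb;O)\subset\Jf^\dyn(\Mb;O)$, with equality if and only if no two
components of $O$ lie in the same component of $\Mb$. In particular, $\Jf$ is
dynamically local on $\Loc_0$, and is not dynamically local on $\Loc$.
\end{Thm}
\begin{pf}
The inclusion is proved as in Theorem~\ref{thm:KG}, by applying the partition
of unity to the vector field $X$ in~\eqref{eq:Jkin}.

Suppose that the condition on $O$ holds, and let $[\phi]\in\Jf^\bullet(\Mb;K)$
with $K\in\KK_b(\Mb;O)$. We may treat the components of $\Mb$ separately. On
those that miss $K$, the solution $\phi$ is constant by~\eqref{eq:Jbullet}. So
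we may assume that $\Mb$ and $O$ are connected. Lemma~\ref{lem:const} provides
a constant $c$ such that the solution $\phi-c$ is supported in $J(L)$, and
therefore belongs to $\Sol(\Mb)$. By Lemma~\ref{lem:local}, $\phi-c=Ef$ with
$f\in C_0^\infty(O)$. Both $\phi$ and $c$ have zero charge, so $\int f=0$ and
$[\phi]\in\Jf^\kin(\Mb;O)$.

Conversely, let $O_1\ne O_2$ be components of $O$ in the same component of
$\Mb$. Choose Cauchy balls with $\overline{B_i}\in\KK_b(\Mb;O_i)$, and
functions $f_i\in C_0^\infty(O_i\cap D(B_i))$ of integral $1$. Then
$K=\overline{B_1}\cup\overline{B_2}$ belongs to $\KK_b(\Mb;O)$, and
\[
\phi=E(f_1-f_2)
\]
lies in $\Zf(\Mb)$ and is supported in $J(K)$. Hence
$[\phi]\in\Jf^\dyn(\Mb;O)$. Suppose that $[\phi]=[Ef]$ with $f$ as
in~\eqref{eq:Jkin}, so that $E(f_1-f_2-f)$ is locally constant. The other
components of $O$ are causally disjoint from $O_1$, so the restriction of this
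solution to $O_1$ is $E_{\Mb|_{O_1}}(f_1-f|_{O_1})$. In the spacetime
$\Mb|_{O_1}$ this has charge $1$, whereas a constant has charge $0$. Therefore
$[\phi]\notin\Jf^\kin(\Mb;O)$. Two causally disjoint double cones in Minkowski
space give an example in every dimension.
\end{pf}

\noindent{\em Remark:} The discrepancy with~\cite[Thm~4.3]{FV} arises from the
identification of $\Jf^\kin(\Mb;O)$ with $[\Sol^\kin(\Mb;O)]$ made there. An
element of $\Jf(\Mb|_O)$ must be neutral in each component of $O$, and not
merely in each component of $\Mb$. For $n\ge3$, the proof above shows that
\[
\Jf^\dyn(\Mb;O)=[\Sol^\kin(\Mb;O)\cap\Zf(\Mb)]
\]
for {\em every} $O\in\OO(\Mb)$. Indeed, Lemmas~\ref{lem:const}
and~\ref{lem:local} place the left-hand side in the right-hand side, and the
latter is spanned by $\Jf^\kin(\Mb;O)$ and the classes $[E(f_1-f_2)]$. This is
the part of the original clause that survives.

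\section{Quantized theory: smeared fields and Weyl algebra}\label{sect:quant}

\paragraph{Three functors}
Let $(S,\sigma)$ be a weakly nondegenerate real symplectic space. We write
$\Ff(S)$ for any of the following three objects. Each depends functorially on
$S$, with symplectic maps acting on the generators in the evident
way~\cite{BFV,BGP}. For a subspace $T\subset S$, let $\Ff[T]$ be the subobject
of $\Ff(S)$ generated by the generators labelled by $T$.

(a) The {\em complexification} $S_\CC$, for which $\Ff[T]=T_\CC$.

(b) The {\em algebra of smeared fields}, generated by a unit and hermitian
elements $\Phi(u)$ that are linear in $u\in S$ and obey
$[\Phi(u),\Phi(v)]=i\sigma(u,v)1$. Symmetrized products identify it, as a
vector space, with the symmetric algebra over $S_\CC$, and $\Ff[T]$ with the
symmetric algebra over $T_\CC$. Expanding in monomials, in a basis adapted to
two subspaces $T$ and $T'$, we see that
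\begin{equation}\label{eq:cap}
\Ff[T]\cap\Ff[T']=\Ff[T\cap T'].
\end{equation}

(c) The {\em Weyl algebra} $\CCR(S)$, which is the norm-closed span of the
unitaries $W(u)$ acting on the standard basis of $\ell^2(S)$ by
$W(u)e_v=e^{i\sigma(u,v)/2}e_{v-u}$. Here $\Ff[T]$ is the closed span of the
$W(u)$ with $u\in T$. The {\em coefficients}
$a(u)=\langle e_{-u},Ae_0\rangle$ of $A\in\CCR(S)$ are square-summable, and
\begin{equation}\label{eq:coeff}
A\in\Ff[T]\quad\Longleftrightarrow\quad a(u)=0\text{ for all }u\notin T .
\end{equation}
The forward implication is clear. For the converse, let $\Pi$ send an operator
to its block-diagonal part with respect to
$\ell^2(S)=\bigoplus_{c\in S/T}\ell^2(c)$. This contraction fixes $W(u)$ for
$u\in T$ and annihilates the other $W(u)$, so it maps $\CCR(S)$ into $\Ff[T]$.
By linearity and continuity,
$\langle e_{v-u},Ae_v\rangle=e^{i\sigma(u,v)/2}a(u)$ for all $A\in\CCR(S)$. If
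$a$ vanishes outside $T$, then $A$ is block-diagonal, and
$A=\Pi A\in\Ff[T]$.

\begin{Prop}\label{prop:quant}
Let $G$ be a set of symplectic automorphisms of $S$, and $S^G$ their common
fixed space. Suppose that $u\in S^G$ whenever $\{Ru:R\in G\}$ has
finite-dimensional span. Then the elements of $\Ff(S)$ fixed by all $\Ff(R)$,
$R\in G$, are exactly those of $\Ff[S^G]$.
\end{Prop}
\begin{pf}
Elements of $\Ff[S^G]$ are evidently fixed. Conversely, let $A$ be fixed. In
case (a), take real and imaginary parts.

In case (b), $A$ lies in $\Ff[Y]$ for some finite-dimensional $Y$, and
by~\eqref{eq:cap} there is a smallest such $Y$. For $R\in G$ we have
$A=\Ff(R)A\in\Ff[RY]$. Thus $Y\subset RY$, and so $Y=RY$ by dimension. The
hypothesis now gives $Y\subset S^G$.

In case (c), the relation $\Ff(R)W(u)=W(Ru)$ implies that $a(Ru)=a(u)$ for all
$R\in G$. If $a(u)\neq0$, square-summability forces $\{Ru:R\in G\}$ to be
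finite, and so $u\in S^G$. Now apply~\eqref{eq:coeff}.
\end{pf}

\paragraph{Dynamical locality}
Let $\Sf$ be either $\Sol$, with any $m\ge0$, or $\Jf$, and put
$\Af=\Ff\circ\Sf$. By functoriality, $\Af$ has the time-slice property, and
its relative Cauchy evolution is obtained by applying $\Ff$ to that of $\Sf$.

\begin{Thm}\label{thm:quant}
For all $\Mb\in\Loc$ and $O\in\OO(\Mb)$,
\[
\Af^\kin(\Mb;O)=\Ff[\Sf^\kin(\Mb;O)],\qquad
\Af^\dyn(\Mb;O)=\Ff[\Sf^\dyn(\Mb;O)].
\]
These coincide if and only if $\Sf^\kin(\Mb;O)=\Sf^\dyn(\Mb;O)$.
\end{Thm}
\begin{pf}
The first formula holds because morphisms send generators to generators, and
have closed range in case (c). Proposition~\ref{prop:key}, or its version for
classes, verifies the hypothesis of Proposition~\ref{prop:quant} for
$G=\{\rce_\Mb[h]:h\in H(\Mb;K^\perp)\}$. Hence
$\Af^\bullet(\Mb;K)=\Ff[\Sf^\bullet(\Mb;K)]$. Any family $\Ff[T_i]$ generates
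$\Ff[\sum_iT_i]$, since $\Phi(u+v)=\Phi(u)+\Phi(v)$ and $W(u+v)$ is a multiple
of $W(u)W(v)$. This proves the second formula. Finally, $\Ff[T]$ determines
$T$, because it contains the generator labelled by $u$ only if $u\in T$.
\end{pf}

Combining this with Theorems~\ref{thm:KG} and~\ref{thm:current}, we obtain the
main result.

\begin{Cor}\label{cor:main}
The following hold in every dimension $n\ge2$, for the real and complex
classical theories, the algebra of smeared fields and the Weyl algebra.
\begin{itemize}
\item[(a)] The Klein--Gordon field with $m>0$ is dynamically local on $\Loc$
and on $\Loc_0$.
\item[(b)] The Klein--Gordon field with $m=0$ is dynamically local on neither.
\item[(c)] The massless current is dynamically local on $\Loc_0$, but not on
$\Loc$. Its two nets agree on $O\in\OO(\Mb)$ exactly when each component of
$\Mb$ contains at most one component of $O$.
\end{itemize}
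\end{Cor}

\section{Conclusion}

Dynamical locality of the scalar field has been reduced to the existence
theory of the Klein--Gordon equation and the identities~\eqref{eq:KS}. Only
perturbations that preserve the volume element and narrow the light cones were
needed to detect the fixed points, so even the stability of global
hyperbolicity played no part.

For the massless current, the failure of dynamical locality on $\Loc$ is not a
two-dimensional accident. In any dimension, a pair of opposite charges placed
in causally disjoint regions is insensitive to the geometry spacelike to both,
yet it cannot be assembled from currents in those regions.

\end{document}
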